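\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[headings]{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hJ}{\widehat{J}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Prin}{Prin}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\reg}{reg}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

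\title{Measurable Steinberg symbols on function fields of complex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Borel measurable Steinberg symbols, of every degree, on the function field of a compact Riemann surface. In degree two they all factor through the regulator of Beilinson, Bloch and Deligne, and in higher degrees they are trivial. We deduce that the elliptic dilogarithm and the Chow dilogarithm are characterized, among Borel functions, by their functional equations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Outline}

In \cite{moore}, Moore determined the continuous Steinberg symbols on a local field; in particular, the field $\CC$ has no nontrivial ones. The function field $F$ of a compact Riemann surface $X$ carries many more: the tame symbols, and the transcendental symbols coming from the regulator
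\[ \reg : K_2(F) \longrightarrow \varinjlim_U H^1(U, \CC^\times) \]
of Beilinson, Bloch and Deligne \cite{beilinson, bloch81, deligne}, where $U$ runs over the nonempty Zariski open subsets of $X$. It is natural to ask whether analysis can produce any others. The closest earlier result that we know of is Bloch's theorem that a measurable solution of the five-term equation is a multiple of the Bloch--Wigner dilogarithm \cite[Theorem 7.4.4]{bloch00}. We are not aware of a corresponding statement for the regulator of a curve of positive genus.

In this paper we answer the question for every $X$, and for Milnor $K$-theory in every degree. We show that each Borel measurable symbol on $F$ with values in the circle has the form
\[ \prod_{P \in X} \kappa_P\bigl(\partial_P\{f,h\}\bigr) \cdot \prod_{j=1}^{2g} \left( \frac{m_j(f,h)}{|m_j(f,h)|} \right)^{c_j} \cdot \exp\left( i \int_X \log|f| \, d\log|h| \wedge \alpha \right) \]
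(Theorem \ref{thm:two}). Here $\partial_P$ is the tame symbol, the $\kappa_P$ are characters of $\CC^\times$, the $m_j$ are the periods of $\reg\{f,h\}$ along a homology basis, the $c_j$ are integers, and $\alpha$ is a real harmonic $1$-form. It follows that every Borel symbol with values in a locally compact abelian group factors through $\reg$. We also show that every Borel symbol of degree $n \ge 3$ is trivial (Theorem \ref{thm:higher}). No continuity or boundedness is assumed.

After removing the contribution of the constants, we first represent a symbol by a Borel function on $X \times X$ (Proposition \ref{prop:kernel}). Using the Steinberg relation in families of pencils, we replace this by a real-valued function $v$ which is continuous off the diagonal and integrable across it (Propositions \ref{prop:lift} and \ref{prop:growth}).

We then study the distribution $T$ obtained by applying the Laplacian to $v$ in both variables. The Steinberg relation says that $T$ pushes forward to zero under $f \times f$, for every nonconstant map $f : X \to \PP^1$. A Fourier transform in the variable $f$ shows that $T$ is supported on the diagonal (Proposition \ref{prop:support}). Letting $f$ acquire an extra pole of small residue shows that $T$ has order at most one (Proposition \ref{prop:order}), and what remains is the form $\alpha$. The vanishing in higher degrees comes from comparing logarithmic singularities.

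As applications, we find all Borel solutions of the functional equation of Bloch's elliptic dilogarithm (Corollary \ref{cor:elliptic}), and of that of Goncharov's Chow dilogarithm (Corollary \ref{cor:chow}).

The groups $K_n^M(F)$ are divisible for $n \ge 2$, so their characters are not seen by the norm residue maps, which underlie structural results such as \cite{cts}. They are also uncountable, and have many non-measurable characters. Theorem \ref{thm:higher} can be viewed as an archimedean counterpart of the conjecture, going back to Bass and Tate \cite{basstate}, that $K_n^M$ of the function field of a curve over a number field is torsion for $n \ge 3$. It does not imply that conjecture, since measurability is no restriction on a countable field. We do not treat varieties of higher dimension.

\subsection*{Remark}
The passage from measurability to continuity by averaging over a family of relations is a classical device in the theory of functional equations, developed systematically in \cite{jarai}. The proof of Proposition \ref{prop:support} adapts the usual Fourier proof of the injectivity of the Radon transform. Lemma \ref{lem:blr} uses the Fourier argument for linearity testing from \cite{bchks}.

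\section{Symbols and their kernels}

\subsection{Measurable symbols}

Let $X$ be a compact connected Riemann surface of genus $g$, with function field $F$. Write $\Prin \subseteq \Div^0$ for the groups of principal divisors and of divisors of degree zero, and $J = \Div^0/\Prin$ for the Jacobian. Let $\TT$ be the unit circle.

The group $F^\times$ is the disjoint union of $\CC^\times$ and the spaces of holomorphic maps $X \to \PP^1$ of each positive degree, so it is a standard Borel space. So is $\Div^0$, being a countable union of locally closed subsets of products of symmetric powers of $X$. The map $\dv : F^\times \to \Prin$ is Borel, and it has a Borel section, given by normalizing the leading coefficient at a fixed point.

\begin{definition}
Let $A$ be a locally compact abelian group. A \emph{Borel symbol of degree $n$} is a homomorphism $\chi : K_n^M(F) \to A$ such that the function $\chi(f_1, \dots, f_n) = \chi(\{f_1, \dots, f_n\})$ is Borel on $(F^\times)^n$. It is \emph{reduced} if it is trivial whenever one of the $f_i$ is constant.
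\end{definition}

We regard a reduced symbol of degree two as a pairing on $\Prin \times \Prin$. The Steinberg relation for $(t-a)/(b-a)$ shows that $K_2(\CC(t))$ is generated by symbols with one constant entry. So a reduced symbol with values in $\TT$ satisfies
\begin{equation}\label{eq:pencil}
 \chi(f^*D, f^*E) = 1
\end{equation}
for every nonconstant $f \in F$ and all divisors $D, E$ of degree zero on $\PP^1$.

\begin{notation}
A function $w$ from $X$ to an abelian group is extended to a homomorphism $D \mapsto w(D)$ on divisors, and likewise for functions of two variables. We write $D_x$ for the divisor of a nonzero section $x$ of a line bundle.

Fix a point $O \in X$ and a smooth area form $\nu$ of total mass $1$. We regard elements of $\hJ = \Hom(J, \TT) \cong H^1(X, \ZZ)$ as functions on $X$ via $P \mapsto [P - O]$. Put $\Delta = d{*}d$. Let $G$ be a symmetric Green function, so that $\Delta G(P, \cdot) = 2\pi(\delta_P - \nu)$. For $f \in F^\times$, the function $\log|f| - G(\dv f, \cdot)$ is constant.
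\end{notation}

\subsection{The regulator}\label{sect:regulator}

We recall from \cite{beilinson, bloch81, deligne} the properties of the homomorphism $\reg$ that we need. Let $\gamma$ be a loop avoiding the zeros and poles of $f$ and $h$.
\begin{itemize}
 \item If $\gamma$ is a small positive loop about $P$, then $\reg\{f,h\}(\gamma)$ is the tame symbol
 \[ \partial_P\{f,h\} = (-1)^{\ord_P f \ord_P h} \bigl(f^{\ord_P h}/h^{\ord_P f}\bigr)(P). \]
 \item For $\lambda \in \CC^\times$ we have $\reg\{\lambda, h\}(\gamma) = \lambda^k$, where $k$ is the winding number of $h$ along $\gamma$.
 \item We have $2\pi \log|\reg\{f,h\}(\gamma)| = \int_\gamma \eta(f,h)$, where $\eta(f,h) = \log|f| \, d\arg h - \log|h| \, d\arg f$.
\end{itemize}

Choose smooth simple closed curves $\gamma_1, \dots, \gamma_{2g}$ giving a basis of $H_1(X, \ZZ)$. Let $m_j(f,h)$ be the value of $\reg\{f,h\}$ on a sufficiently close parallel curve to the left of $\gamma_j$. This is a Borel symbol with values in $\CC^\times$. For a Borel function $w : X \to \RR$ we also have the real Borel symbol
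\[ \tau_w(f,h) = \sum_P w(P) \log|\partial_P\{f,h\}|, \]
which satisfies $\tau_w(\lambda, h) = w(\dv h) \log|\lambda|$.

\begin{definition}
Let $\cH$ be the space of real harmonic $1$-forms on $X$. For $\alpha \in \cH$, put
\[ r_\alpha(f,h) = \int_X \log|f| \, d\log|h| \wedge \alpha, \qquad u_\alpha(P,Q) = \int_X G(P, \cdot) \, dG(Q, \cdot) \wedge \alpha. \]
\end{definition}

\begin{proposition}\label{prop:ralpha}\mbox{}
\begin{enumerate}[(i)]
 \item The function $u_\alpha$ is continuous and antisymmetric, and $r_\alpha(f,h) = u_\alpha(\dv f, \dv h)$.
 \item The pairing $r_\alpha$ is a reduced Borel symbol, and it vanishes on the kernel of $\reg$.
 \item Let $h$ have order $n \ne 0$ at $Q$. Near $Q$, choose a coordinate $\zeta$ with $h = \zeta^n$, and write $\alpha = {*}dB_\alpha$ with $B_\alpha$ harmonic and $B_\alpha(Q) = 0$. Then the function
 \[ u_\alpha(\cdot, \dv h) - \pi n B_\alpha \log|\zeta| \]
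 is harmonic near $Q$. In particular, $u_\alpha(\cdot, \dv h)$ is smooth at $Q$ only if $\alpha = 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The function $G(P, \cdot)$ varies continuously in $L^3$, and the form $dG(Q, \cdot)$ in $L^{3/2}$. The other assertions follow from Stokes' theorem, since $\alpha$ is closed.

(ii) The trace of a holomorphic $1$-form along $f : X \to \PP^1$ is zero. Hence $f_*\alpha = 0$, and so $r_\alpha(f, 1-f) = 0$. As $d\arg f = {*}d\log|f|$, we have $2r_\alpha(f,h) = \int_X \eta(f,h) \wedge {*}\alpha$. If $\reg \xi$ is trivial, then $\eta(\xi) = d\psi$ off a finite set, with $\psi = O(\log^2|\zeta|)$ at the punctures. So $r_\alpha(\xi) = 0$ by Stokes' theorem.

(iii) Both terms are continuous, and both have distributional Laplacian $2\pi n \, d\log|\zeta| \wedge \alpha$ near $Q$. The function $B_\alpha \log|\zeta|$ is smooth only if $B_\alpha$ is zero.
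\end{proof}

\subsection{Additive functions of divisors}

Let $H^n(J, A)$ denote cohomology defined by Borel cochains, with trivial action. Since $J$ is a compact Lie group, we have $H^n(J, \RR) = 0$ for $n > 0$ and $H^n(J, \ZZ) \cong H^n(BJ, \ZZ)$; see \cite{wigner, austinmoore}. The classifying space of a torus has no cohomology in odd degrees, so
\begin{equation}\label{eq:wigner}
 H^2(J, \RR) = 0, \qquad H^2(J, \TT) \cong H^3(J, \ZZ) = 0.
\end{equation}
We also recall that Borel homomorphisms from a Lie group to $\RR$ or $\TT$ are continuous.

By Jacobi inversion, there is a Borel section $s : J \to \Div^0$ with $s(0) = 0$. Put
\[ \varepsilon(a,b) = s(a) + s(b) - s(a+b). \]
This is a Borel $2$-cocycle on $J$ with values in $\Prin$.

\begin{lemma}\label{lem:extend}
Let $A = \RR$ or $\TT$.
\begin{enumerate}[(i)]
 \item Every Borel homomorphism $\theta : \Prin \to A$ has the form $D \mapsto w(D)$ for a Borel function $w : X \to A$.
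 \item Let $S \subset X$ be finite. Let $w : X \setminus S \to A$ be Borel, and trivial on the principal divisors avoiding $S$. Then $w$ is constant if $A = \RR$, and a constant multiple of an element of $\hJ$ if $A = \TT$.
 \item A Borel family of $\TT$-valued $2$-cocycles on $J$, indexed by a standard Borel space $Y$, is the coboundary of a Borel family of $1$-cochains. So for $A = \TT$, statement (i) holds in Borel families.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $A$ multiplicatively. By \eqref{eq:wigner}, we have $\theta(\varepsilon(a,b)) = \beta(a)\beta(b)/\beta(a+b)$ for a Borel function $\beta$. Then $D \mapsto \theta(D - s[D])\beta([D])$ is a homomorphism on $\Div^0$ extending $\theta$. Let $w(P)$ be its value on $P - O$.

(ii) The section $s$ may be chosen to avoid $S$, so $w$ induces a Borel homomorphism $J \to A$.

(iii) Let $z_y$ be the family. Let $L^0(J, \TT)$ be the Polish group of measurable functions modulo null sets, with convergence in measure. Consider the set of pairs $(y, \beta) \in Y \times L^0(J, \TT)$ such that the coboundary of $\beta$ equals $z_y$ almost everywhere. This set is Borel. Each of its fibres over $Y$ is a coset of the countable group $\hJ$, consisting of classes of cochains which solve the equation everywhere. By the Lusin--Novikov theorem \cite[18.10]{kechris} there is a Borel section, which we represent by a jointly Borel function $\beta'_y(a)$. The corresponding exact solution $\beta_y(a)$ is the almost sure value of $b \mapsto z_y(a,b)\beta'_y(a+b)/\beta'_y(b)$. So it is jointly Borel.
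\end{proof}

\subsection{Kernels}

\begin{definition}
Let $\chi$ be a reduced Borel symbol of degree two with values in $\TT$. A \emph{kernel} for $\chi$ is a Borel function $u : X \times X \to \TT$ with $u(D,E) = \chi(D,E)$ for all $D, E \in \Prin$.
\end{definition}

\begin{proposition}\label{prop:kernel}
Every such symbol has a kernel.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:extend}, there is a Borel function $\varphi$ on $X \times \Prin$ with $\varphi(O, E) = 1$ and $\varphi(D,E) = \chi(D,E)$ for all $D, E \in \Prin$. The map $E \mapsto \varphi(\cdot, E)$ is a homomorphism modulo $\hJ$. So the coboundary of $(a,b) \mapsto \varphi(\cdot, \varepsilon(a,b))$ is a Borel $3$-cocycle with values in $\hJ \cong \ZZ^{2g}$. By \eqref{eq:wigner}, there is a Borel family $k_{a,b} \in \hJ$ such that
\[ z_P(a,b) = k_{a,b}(P)\, \varphi(P, \varepsilon(a,b)) \]
is a cocycle for every $P$.

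By Lemma \ref{lem:extend}(iii), $z_P$ is the coboundary of $\beta(P, \cdot)$ for a Borel function $\beta$ on $X \times J$, and we may assume $\beta(O, \cdot) = 1$. Then
\[ \Phi(E) = \varphi(\cdot, E - s[E])\, \beta(\cdot, [E]) \]
is a homomorphism modulo $\hJ$ on all of $\Div^0$. It agrees modulo $\hJ$ with $\varphi(\cdot, E)$ for principal $E$. So $u(P,Q) = \Phi(Q - O)(P)$ is a kernel.
\end{proof}

\begin{remark}\label{rmk:modify}
A kernel remains one after multiplication by a Borel function of $P$ alone or of $Q$ alone. It may also be multiplied by $k_P(Q)$ or by $k_Q(P)$, for any Borel map $k : X \to \hJ$.

There is one further modification. Lift the map $X \to J = H_1(X, \RR)/H_1(X, \ZZ)$ to a Borel map $P \mapsto \tilde P \in H_1(X, \RR)$. For any integral bilinear form $B$ on $H_1(X, \ZZ)$, we may multiply by $\exp(2\pi i B(\tilde P, \tilde Q))$.
\end{remark}

\section{Regularity of kernels}

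In this section and the next, $\chi$ is a reduced Borel symbol of degree two with values in $\TT$, and $u$ is a kernel for it. We fix an integer $m \ge 2g + 3$.

\subsection{Continuity in measure}

Let $\cY$ be the quotient of $L^0(X, \TT)$ by the constants. By Lemma \ref{lem:blr} of the appendix, $\hJ$ is a discrete subgroup of $\cY$.

\begin{proposition}\label{prop:inmeasure}
The map $X \to \cY/\hJ$ given by $P \mapsto u(P, \cdot)$ is continuous, and so is the map given by $Q \mapsto u(\cdot, Q)$.
\end{proposition}

\begin{proof}
By symmetry it suffices to prove the first assertion, at a given point $P_0$. Let $n \in \{m, 2m\}$. Let $(D,E)$ be a point of the space $\Omega_n$ of pairs of linearly equivalent effective divisors of degree $n$ (see \S\ref{sect:linearity}). Write $D = D_x$ and $E = D_y$ for sections $x, y$ of a line bundle $L$, and put $f = x/y$.

A general section of $L(-P_0)$ has simple zeros. So for almost all $(D,E)$, and for $P$ near $P_0$, the fibre of $f$ through $P$ consists of distinct points $P, C_2, \dots, C_n$ lying outside $D + E$. By \eqref{eq:pencil} we have
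\begin{equation}\label{eq:first}
 u(P, D - E) = u(D, D - E) \prod_{j=2}^n u(C_j, D - E)^{-1}.
\end{equation}
The first factor on the right does not depend on $P$. The others are products of terms $u(C_j, A)^{\pm 1}$, with $A$ a point of $D + E$.

For fixed $P$, the pair $(C_j, A)$ depends submersively on $(D,E)$. To see this, vary $x$ and $y$ by sections $\dot x, \dot y$ of $L(-P)$. The motion of $C_j$ is determined by the value of $\dot x - f(P)\dot y$ at $C_j$, and that of $A$ by the value of $\dot x$ or of $\dot y$ at $A$. These two values can be prescribed independently, because $L(-P)$ has no base points.

By Lemma \ref{lem:submersion}, the right side of \eqref{eq:first}, viewed as a map from $X$ to $L^0(\Omega_n, \TT)$, is continuous at $P_0$. Now apply Lemma \ref{lem:blr} to the functions $u(P_i, \cdot)/u(P_0, \cdot)$, for any sequence $P_i \to P_0$.
\end{proof}

\begin{proposition}\label{prop:joint}
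Let $P_0 \ne Q_0$. Suppose that $P \mapsto u(P, \cdot)$ and $Q \mapsto u(\cdot, Q)$ are continuous as maps to $L^0(X, \TT)$, near $P_0$ and near $Q_0$ respectively. Then $u$ is continuous near $(P_0, Q_0)$.
\end{proposition}

\begin{proof}
Let $L$ have degree $m$. Choose sections $x_0$ of $L(-P_0)$ and $y_0$ of $L(-Q_0)$ such that $x_0$, $y_0$ and $x_0 \pm y_0$ have $4m$ distinct zeros in all, as sections of $L$. The spaces $H^0(L(-P)) \times H^0(L(-Q))$ form a vector bundle on $X \times X$. We trivialize it near $(P_0, Q_0)$, and let $(x,y)$ run over a small ball $\Omega$ around $(x_0, y_0)$ in the fibre. By \eqref{eq:pencil},
\[ u(D_x - D_{x+y},\, D_y - D_{x-y}) = 1. \]
This expresses $u(P,Q)$ as a product of terms
\[ u(P,B)^{\pm 1}, \qquad u(A,Q)^{\pm 1}, \qquad u(A,B)^{\pm 1}, \]
where $A \ne P$ is a zero of $x$ or of $x + y$, and $B \ne Q$ is a zero of $y$ or of $x - y$.

Varying $x$ and $y$ by sections of $L(-P-Q)$ shows, as before, that $(A,B)$ depends submersively on $(x,y)$. By Lemma \ref{lem:submersion}, each term is a continuous function of $(P,Q)$ with values in $L^0(\Omega, \TT)$. Their product is the constant function $u(P,Q)$ on $\Omega$, so $u$ is continuous.
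\end{proof}

\subsection{A real-valued kernel}

Let $Z \subset X \times X$ denote the diagonal.

\begin{proposition}\label{prop:lift}
There is a continuous antisymmetric function $v : (X \times X) \setminus Z \to \RR$ with the following properties.
\begin{enumerate}[(i)]
 \item If $D, E \in \Prin$ have disjoint supports, then $\chi(D,E) = e^{iv(D,E)}$.
 \item For each nonconstant $f \in F$, there is a continuous function $e_f$ on $\PP^1$ such that
 \[ v(f^*s, f^*t) = e_f(s) - e_f(t) \qquad \text{for all } s \ne t. \]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: normalization.} The map $\cY \to \cY/\hJ$ is a covering. So the continuous map $P \mapsto u(P, \cdot)$ has a monodromy homomorphism $H_1(X, \ZZ) \to \hJ$, which is an integral bilinear form $B$. The function $\exp(2\pi i B(\tilde P, \tilde Q))$ has the same monodromy. After dividing by it, and multiplying by a suitable $k_P(Q)$, we may therefore assume that $P \mapsto u(P, \cdot)$ is continuous as a map to $\cY$ (Remark \ref{rmk:modify}).

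In the second variable we pass to the universal cover $\widetilde X$. There is a Borel map $Q \mapsto k_Q$ from $\widetilde X$ to $\hJ$ such that, if $\tilde u(P,Q) = u(P,Q)k_Q(P)$, then $Q \mapsto \tilde u(\cdot, Q)$ is a continuous map $\widetilde X \to \cY$.

A continuous map to $\cY$ lifts locally to $L^0(X, \TT)$: one fixes the constant by requiring the inner product with a given nearby function to be positive. Hence each of the two maps becomes continuous in $L^0(X, \TT)$ after multiplication by a locally defined Borel function of one variable. These functions cancel in
\[ \rho(P, P'; Q, Q') = \tilde u(P - P',\, Q - Q') \qquad (P, P' \in X,\ Q, Q' \in \widetilde X). \]
So by Proposition \ref{prop:joint}, $\rho$ is continuous wherever $P$ and $P'$ avoid the images of $Q$ and $Q'$.

\emph{Step 2: winding numbers.} Suppose that $Q$ and $Q'$ have distinct images. As $P$ goes around the image of $Q$, the function $\rho$ has some winding number $n$. By connectedness, $n$ does not depend on $(Q, Q')$, and the winding number around the image of $Q'$ is $-n$.

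Take a nonconstant $f$ with simple zeros and poles. Up to a constant and an element of $\hJ$, the function $P \mapsto u(P, \dv f)$ is a product of functions $\rho$. So $s \mapsto u(f^*s, \dv f)$ has winding number $n \deg f$ around $s = 0$. This function is constant, by \eqref{eq:pencil}. Therefore $n = 0$.

It follows that the homotopy class of $P \mapsto \rho(P, P'; Q, Q')$ comes from an element of $H^1(X, \ZZ)$. This element is locally constant on $\widetilde X \times \widetilde X$ and vanishes for $Q = Q'$, so it is always zero. If $Q$ and $Q'$ have the same image, it is the class of $k_Q/k_{Q'}$, and so $k_Q = k_{Q'}$. Thus $\tilde u$ and $\rho$ descend to $X$.

\emph{Step 3: logarithms.} By Step 2, the function $P \mapsto \rho(P, P'; Q, Q')$ has a unique continuous argument which vanishes at $P = P'$. This argument is continuous in all four points. By uniqueness, it defines a bilinear pairing $\langle D, E \rangle$ on pairs of real divisors of degree zero with disjoint supports. For disjoint principal divisors we have $\chi(D,E) = e^{i\langle D, E \rangle}$.

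Choose distinct points $O, O_1, O', O_1'$. By a partition of unity, we can find a convex combination $D(Q)$ of $O$ and $O_1$ which depends continuously on $Q$ and does not involve either of these points when $Q$ is near it. We define a combination $E(P)$ of $O'$ and $O_1'$ in the same way. Put
\[ v_1(P,Q) = \langle P - D(Q),\, Q - E(P) \rangle - \langle O - D(Q),\, O' - E(P) \rangle. \]
This is continuous off $Z$. Where $P \ne O'$ and $Q \ne O$, it differs from $\langle P - O, Q - O' \rangle$ by the sum of a function of $P$ and a function of $Q$. By continuity, $v_1(D,E) = \langle D, E \rangle$ for all disjoint divisors of degree zero.

For disjoint principal divisors, the number $v_1(D,E) + v_1(E,D)$ lies in $2\pi\ZZ$. Write $D = D_x - D_{x'}$, where the sections $x$ and $x'$ have no zeros on $E$. Such sections form a connected set, so we may move $x'$ to $x$, and the number is zero. Hence $v(P,Q) = \frac12\bigl(v_1(P,Q) - v_1(Q,P)\bigr)$ satisfies (i).

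Likewise, $v(f^*s - f^*s', f^*t - f^*t')$ lies in $2\pi\ZZ$ by \eqref{eq:pencil}, and moving $s'$ to $s$ shows that it is zero. Together with antisymmetry this gives (ii).
\end{proof}

\subsection{Growth along the diagonal}

\begin{proposition}\label{prop:growth}
We have $v(P,Q) = O\bigl(\operatorname{dist}(P,Q)^{-1}\bigr)$ for any conformal metric on $X$. In particular, $v$ is integrable on $X \times X$.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be independent sections of a line bundle $L$ with no common zero. Proposition \ref{prop:lift}(ii) gives
\begin{equation}\label{eq:triangle}
 v(D_x, D_y) + v(D_y, D_{x+y}) + v(D_{x+y}, D_x) = 0.
\end{equation}
Take $L$ of degree $m$. Near a point $P_0$, choose a coordinate $\zeta$ and a trivialization of $L$, and identify points with their coordinates. For $P$ and $Q$ near $P_0$, put $R = 4Q - 3P$. Since $m \ge 2g + 3$, there are sections $x, y$ of $L$, depending continuously on $(P,Q)$, such that
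\[ x \equiv 3(\zeta - P), \qquad y \equiv -4(\zeta - Q) \pmod{(\zeta - P)(\zeta - Q)(\zeta - R)}. \]
Then $x + y \equiv -(\zeta - R)$. As $L(-3P_0)$ has no base points, we can arrange that for $P = Q = P_0$ the only common zero of $x$ and $y$ is $P_0$.

For $P \ne Q$ near $P_0$, all but three of the terms in \eqref{eq:triangle} are then values of $v$ on a fixed compact set disjoint from $Z$. Hence
\[ v(P,Q) + v(Q,R) + v(R,P) = O(1). \]
If the neighbourhood is small enough, the distances from $R$ to $P$ and to $Q$ are both at least $\frac52 \operatorname{dist}(P,Q)$.

Let $M(t)$ be the supremum of $|v|$ on the pairs at distance at least $t$. By compactness of $X$, we obtain $M(t) \le 2M(5t/2) + C$ for all small $t$. It follows that $M(t) = O(1/t)$.
\end{proof}

\section{The distribution attached to a symbol}

\subsection{Definition}

\begin{definition}
A distribution $T$ on $X \times X$, regarded as a functional on smooth functions, is \emph{trace-free} if $(f \times f)_* T = 0$ for every nonconstant $f \in F$.
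\end{definition}

\begin{proposition}\label{prop:T}
The formula
\[ T(\varphi \otimes \psi) = \iint_{X \times X} v(P,Q) \, \Delta\varphi(P) \, \Delta\psi(Q) \]
defines an antisymmetric trace-free distribution, and $T(\varphi \otimes 1) = 0$ for all $\varphi$.
\end{proposition}

\begin{proof}
The integral converges by Proposition \ref{prop:growth}. The operator $\Delta$ commutes with holomorphic pullback. So for smooth functions $\varphi$ and $\psi$ on $\PP^1$, we have
\[ T(f^*\varphi \otimes f^*\psi) = \iint_{\PP^1 \times \PP^1} \bigl(e_f(s) - e_f(t)\bigr) \, \Delta\varphi(s) \, \Delta\psi(t) = 0. \]
The remaining assertions are clear.
\end{proof}

\subsection{The support}

\begin{proposition}\label{prop:support}
Every trace-free distribution is supported on $Z$.
\end{proposition}

\begin{proof}
Let $T$ be trace-free. The point $O$ is arbitrary, so it suffices to show that $T$ vanishes on $(U \times U) \setminus Z$, where $U = X \setminus \{O\}$.

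Let $V$ be the space of regular functions on $U$ with a pole of order less than $N$ at $O$. Let $f_0$ be a regular function on $U$ with a pole of order exactly $N$. We take $N$ so large that $V$ surjects onto the functions on every subscheme of $U$ of length four, and contains $h$ and $h^2$ for some nonconstant $h$. Put
\[ W = \{(a,b) \in \CC^2 : ab(a^2 - b^2) \ne 0\}, \]
and consider the map
\[ \Pi : W \times U \times U \longrightarrow W \times V^*, \qquad (a, b, P, Q) \longmapsto (a,\, b,\, a\ev_P + b\ev_Q). \]
By the choice of $V$, this map is injective, and it is an immersion where $P \ne Q$.

It is also proper. For if $\xi = a\ev_P + b\ev_Q$, then
\[ (a+b)\xi(h^2) - \xi(h)^2 = ab\bigl(h(P) - h(Q)\bigr)^2. \]
So if $(a,b,\xi)$ stays in a compact set, then $h(P) - h(Q)$ and $ah(P) + bh(Q)$ are bounded, and hence so are $h(P)$ and $h(Q)$.

Write $e(z) = \exp(i \operatorname{Re} z)$. Take $\theta \in C_c^\infty(W)$ and $\rho \in C_c^\infty(V^*)$, and define Schwartz functions $\check\theta$ on $\CC^2$ and $\hat\rho$ on $V$ by
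\[ \check\theta(s,t) = \int_W \theta(a,b)\, e(as + bt) \, da \, db, \qquad \rho(\xi) = \int_V \hat\rho(k)\, e(\xi(k)) \, dk. \]
The function $\check\theta$ extends smoothly to $\PP^1 \times \PP^1$. We have
\begin{multline}\label{eq:fourier}
 \int_W \theta(a,b)\, e\bigl(af_0(P) + bf_0(Q)\bigr)\, \rho(a\ev_P + b\ev_Q) \, da \, db \\
 = \int_V \hat\rho(k)\, \check\theta\bigl((f_0 + k)(P), (f_0 + k)(Q)\bigr) \, dk.
\end{multline}

The integral on the right converges in $C^\infty(X \times X)$. Indeed, let $f = f_0 + k$, and let $\zeta$ be a coordinate at $O$. On a disc $|\zeta| \le c/(1 + \|k\|)$ we have $|f| \gg |\zeta|^{-N}$. There the derivatives of $f$ are bounded by powers of $|f|$ and of $1 + \|k\|$, and the powers of $|f|$ are absorbed by the decay of $\check\theta$. Outside this disc, the derivatives of $f$ are bounded by powers of $1 + \|k\|$. So each $C^r$-norm of $(f \times f)^*\check\theta$ grows at most polynomially in $k$.

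Since $T$ is trace-free, it therefore kills both sides of \eqref{eq:fourier}. As $\theta$ and $\rho$ are arbitrary, this says that the distribution
\[ e\bigl(af_0(P) + bf_0(Q)\bigr) \cdot (da\, db \otimes T) \]
on $W \times U \times U$ has zero pushforward under $\Pi$. But $\Pi$ is a homeomorphism onto a closed subset, and an immersion where $P \ne Q$. So this distribution vanishes where $P \ne Q$, and hence so does $T$.
\end{proof}

\begin{corollary}\label{cor:onevar}
If $\mu$ is a distribution on $X$ such that $f_*\mu = 0$ for all nonconstant $f$, then $\mu = 0$.
\end{corollary}

\begin{proof}
For every $Q$, the distribution $\mu \otimes \delta_Q$ is trace-free. So the support of $\mu$ is contained in $\{Q\}$.
\end{proof}

\subsection{The order}

A distribution $T \ne 0$ supported on $Z$ is locally a finite sum of transversal derivatives of distributions on $Z$ \cite[Theorem 2.3.5]{hormander}. Let $N$ be its transversal order. The leading term of a function vanishing to order $N$ along $Z$ is a collection of sections $\theta_{jl}$ of $K_X^{\otimes j} \otimes \overline{K}_X^{\otimes l}$, for $j + l = N$. The value of $T$ on such a function is $\sum \langle t_{jl}, \theta_{jl} \rangle$, for certain distributions $t_{jl}$ which are not all zero.

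\begin{proposition}\label{prop:order}
If $T \ne 0$ is antisymmetric and trace-free, then $N = 1$.
\end{proposition}

\begin{proof}
Exchanging the factors of $X \times X$ multiplies leading terms of order $N$ by $(-1)^N$. So $N$ is odd, and we must exclude $N \ge 3$.

Fix $j + l = N$, and let $\varphi \in C_c^\infty(\CC)$. Applying $(f \times f)_*T$ to a function equal to $\varphi(s)(t-s)^j(\bar t - \bar s)^l$ near the diagonal, we find that
\begin{equation}\label{eq:top}
 \bigl\langle t_{jl},\ \varphi(f)\,(df)^j\,(d\bar f)^l \bigr\rangle = 0
\end{equation}
for all nonconstant $f$. We shall deduce that $t_{jl}$ vanishes near any given point $P_0$; we may assume $P_0 \ne O$.

Let $\zeta$ be a coordinate at $P_0$. For $a$ near $P_0$, Riemann--Roch provides a function $k_a$, depending holomorphically on $a$, with polar part $1/(\zeta - a)$ at $a$ and no other pole except one of order at most $2g$ at $O$. Let $f_1$ vanish at $P_0$ and have its only pole at $O$, of order greater than $2g$. Choose a coordinate disc about $P_0$ on which $|f_1| < 1/4$, and a smooth function $\theta$ supported in a smaller disc. Let $\varphi$ be supported in $\{1 \le |s| \le 2\}$. We apply \eqref{eq:top} to
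\[ f = f_1 + \epsilon k_a, \]
with $\epsilon > 0$ small, and integrate against $\theta(a)\,da$, where $da$ is Lebesgue measure.

Outside the disc, the section $\varphi(f)(df)^j(d\bar f)^l$ stays bounded in $C^\infty$ as $\epsilon \to 0$. Inside the disc, it is supported where $s = \epsilon/(\zeta - a)$ lies in a fixed compact annulus. In the variables $(\zeta, s)$ we have
\[ f = f_1(\zeta) + s + O(\epsilon), \qquad \frac{df}{d\zeta} = -\frac{s^2}{\epsilon} + O(1), \qquad da = \epsilon^2 |s|^{-4}\, ds, \]
where the error terms are uniform together with all their derivatives. Since $N \ge 3$, the integrated section, multiplied by $\epsilon^{N-2}$, converges in $C^\infty$ on $X$ to $\theta(\zeta) I(\zeta)\, (d\zeta)^j (d\bar\zeta)^l$, where
\[ I(\zeta) = (-1)^N \int_\CC \varphi\bigl(f_1(\zeta) + s\bigr)\, s^{2j}\, \bar s^{\,2l}\, |s|^{-4} \, ds. \]
Hence $t_{jl}$ kills this limit. We can choose $\varphi$ so that $I$ is nonzero at $P_0$, and $\theta$ is arbitrary. So $t_{jl}$ vanishes near $P_0$. Thus all the $t_{jl}$ vanish, which is a contradiction.
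\end{proof}

\begin{proposition}\label{prop:identify}
There exists $\alpha \in \cH$ such that $v(D,E) = u_\alpha(D,E)$ for all $D, E \in \Div^0$ with disjoint supports.
\end{proposition}

\begin{proof}
Let $T$ be as in Proposition \ref{prop:T}. It is supported on $Z$, it has transversal order at most one, and it kills $\varphi \otimes 1$. So there is a real $1$-current $\alpha$ such that
\[ T(\varphi \otimes \psi) = 4\pi^2 \int_X \varphi \, d\psi \wedge \alpha. \]
Since $T(1 \otimes \psi) = 0$, this current is closed. Since $T$ is trace-free, we have $f_*\alpha = 0$ for all nonconstant $f$. The operator $*$ on $1$-forms commutes with holomorphic pullback, so $f_*(d{*}\alpha) = 0$ as well. Corollary \ref{cor:onevar} gives $d{*}\alpha = 0$. By Weyl's lemma, $\alpha$ lies in $\cH$.

By the definition of $G$, we obtain the same distribution $T$ if we replace $v$ by $u_\alpha$ in Proposition \ref{prop:T}. Every smooth $2$-form of integral zero is a Laplacian, so $v - u_\alpha$ is orthogonal to all tensor products of two such forms. As $v - u_\alpha$ is continuous off $Z$, we may let these forms tend to $D$ and $E$.
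\end{proof}

\section{Classification of measurable symbols}

\subsection{Reduced symbols}

\begin{lemma}\label{lem:moving}
A reduced symbol $\chi$ of degree two which is trivial on all pairs of functions with disjoint divisors is trivial.
\end{lemma}

\begin{proof}
Let $f, h \in F^\times$. For each point $P$ common to their divisors, choose functions $\pi_P$ and $\pi_P'$ of order one at $P$. We choose them so that their other zeros and poles avoid one another, and avoid those of $f$ and $h$. The divisor of $f / \prod_P \pi_P^{\ord_P f}$ is disjoint from that of $h$, and the divisor of $h/(\pi_P')^{\ord_P h}$ is disjoint from that of $\pi_P$. Hence
\[ \chi(f,h) = \prod_P d(P)^{\ord_P f \, \ord_P h}, \qquad d(P) = \chi(\pi_P, \pi_P'). \]
Taking $(f,h)$ to be another pair of the form $(\pi_P, \pi_P')$, we see that $d(P)$ is independent of the choices.

Any $n \ge 2g + 1$ distinct points $P_1, \dots, P_n$ form the polar divisor of some $f$. Then $\prod_i d(P_i) = \chi(f, 1-f) = 1$. Comparing $n$ with $n + 1$ gives $d = 1$.
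\end{proof}

\begin{theorem}\label{thm:reduced}
Every reduced Borel symbol of degree two with values in $\TT$ is equal to $e^{ir_\alpha}$ for a unique $\alpha \in \cH$. Every such symbol with values in $\RR$ is equal to $r_\alpha$ for a unique $\alpha \in \cH$.
\end{theorem}

\begin{proof}
Let $\chi$ take values in $\TT$. By Propositions \ref{prop:lift} and \ref{prop:identify}, there is an $\alpha$ such that $\chi e^{-ir_\alpha}$ is trivial on pairs with disjoint divisors. So $\chi = e^{ir_\alpha}$, by Lemma \ref{lem:moving}.

If $e^{ir_\alpha}$ is trivial and $h$ is nonconstant, then the continuous function $u_\alpha(\cdot, \dv h)$ is smooth, by Lemma \ref{lem:extend}(ii). Hence $\alpha = 0$, by Proposition \ref{prop:ralpha}(iii).

If $c$ takes values in $\RR$, then by the first case some $c - r_\alpha$ takes values in $2\pi\ZZ$. The group $K_2(F)$ is divisible, by Tsen's theorem and the Merkurjev--Suslin theorem \cite{ms}. So $c = r_\alpha$.
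\end{proof}

\subsection{Symbols of degree two}

\begin{theorem}\label{thm:two}
Every Borel symbol $\chi : K_2(F) \to \TT$ has the form
\[ \chi(f,h) = \prod_{P \in X} \kappa_P\bigl(\partial_P\{f,h\}\bigr) \cdot \prod_{j=1}^{2g} \left( \frac{m_j(f,h)}{|m_j(f,h)|} \right)^{c_j} \cdot e^{ir_\alpha(f,h)}, \]
where $P \mapsto \kappa_P$ is a Borel map from $X$ to the group of continuous unitary characters of $\CC^\times$, $c_j \in \ZZ$, and $\alpha \in \cH$. The integers $c_j$ and the form $\alpha$ are unique, and $\kappa_P$ is unique up to a character independent of $P$.
\end{theorem}

\begin{proof}
For $\lambda \in \CC^\times$ we have
\begin{equation}\label{eq:constants}
 \chi(\lambda, h) = |\lambda|^{i\theta(h)} \bigl(\lambda/|\lambda|\bigr)^{n(h)},
\end{equation}
where $\theta : F^\times \to \RR$ and $n : F^\times \to \ZZ$ are Borel homomorphisms. Both vanish on $\CC^\times$. For $n$ this follows from divisibility. It then follows that $\chi(\lambda, \mu) = \exp(ia \log|\lambda| \log|\mu|)$ for some real $a$, and antisymmetry forces $a = 0$. By Lemma \ref{lem:extend}(i), there are real Borel functions $w$ and $w'$ with $\theta(h) = w(\dv h)$ and $n(h) = w'(\dv h)$.

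Let $n_j(h)$ be the winding number of $h$ along the curve used to define $m_j$. The harmonic form $\omega_j$ Poincar\'e dual to $\gamma_j$ has a primitive $H_j$ on $X \setminus \gamma_j$, with a jump of size one along $\gamma_j$. We extend $H_j$ to $\gamma_j$ by continuity from the right. We have $\int_X d\arg h \wedge \omega_j = 0$, because $\omega_j$ is coclosed. So Stokes' theorem gives $H_j(\dv h) = n_j(h)$, for a suitable choice of the sign of $\omega_j$. Up to constant factors, the functions $e^{2\pi i H_j}$ form a basis of $\hJ$.

By Lemma \ref{lem:extend}(ii), the function $e^{2\pi i w'}$ is a constant multiple of an element of $\hJ$. So there are unique integers $c_j$ such that $w' - \sum c_j H_j$ is the sum of a constant and an integer-valued function $w''$. Put
\[ \kappa_P(\lambda) = |\lambda|^{iw(P)} \bigl(\lambda/|\lambda|\bigr)^{w''(P)}. \]
The quotient of $\chi$ by the first two factors in the statement is then reduced, and Theorem \ref{thm:reduced} applies to it.

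The functions $w$ and $w''$ are determined up to constants, by Lemma \ref{lem:extend}(ii). By Weil reciprocity, changing these constants does not change the first factor. This proves the uniqueness.
\end{proof}

\begin{corollary}\label{cor:universal}\mbox{}
\begin{enumerate}[(i)]
 \item Every Borel symbol of degree two, with values in any locally compact abelian group, is trivial on the kernel of $\reg$.
 \item Every real Borel symbol of degree two is of the form $\tau_w + r_\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), composing with characters reduces us to the case of $\TT$. Each factor in Theorem \ref{thm:two} is trivial on the kernel of $\reg$, by \S\ref{sect:regulator}.

For (ii), let $c$ be such a symbol. As above, $c(\lambda, h) = w(\dv h)\log|\lambda|$ for some Borel function $w$. So $c - \tau_w$ is reduced.
\end{proof}

\subsection{Symbols of higher degree}

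\begin{theorem}\label{thm:higher}
For $n \ge 3$, every Borel symbol on $K_n^M(F)$ with values in a locally compact abelian group is trivial.
\end{theorem}

\begin{proof}
After composing with a character and fixing all but three of the entries, we may assume that $n = 3$ and that the symbol $\chi$ takes values in $\TT$.

We apply \eqref{eq:constants} to $\chi(\cdot, \cdot, h)$ for every $h$. The two exponents are then Borel symbols of degree two. The integer-valued one vanishes, since $K_2(F)$ is divisible. The real-valued one is reduced. So by Theorem \ref{thm:reduced} there is a $\beta \in \cH$ such that
\[ \chi(\lambda, f, h) = |\lambda|^{i r_\beta(f,h)}. \]

Fix a nonconstant function $h$, and put $w = u_\beta(\cdot, \dv h)$. The symbol $\chi(\cdot, \cdot, h)e^{-i\tau_w}$ is reduced. Hence
\begin{equation}\label{eq:slice}
 \chi(\cdot, \cdot, h) = e^{i(\tau_w + r_\alpha)}
\end{equation}
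for some $\alpha \in \cH$ depending on $h$. We shall use the relation
\[ \chi(f,h,h) = \chi(f,h,-1) = 1. \]
Note that $w(\dv h) = r_\beta(h,h) = 0$. So when the divisors of $f$ and $h$ are disjoint, we have $\tau_w(f,h) + r_\alpha(f,h) = \Phi(\dv f)$, where
\[ \Phi(P) = \sum_Q (\ord_Q h)\, w(Q)\, G(P,Q) - w(P)\log|h(P)| + u_\alpha(P, \dv h). \]
By Lemma \ref{lem:extend}(ii), the function $e^{i\Phi}$ is a constant multiple of an element of $\hJ$. Since $\Phi$ is continuous away from the divisor of $h$, it extends to a smooth function on $X$.

Suppose that $h$ has a simple zero at $Q$, and use $\zeta = h$ as a coordinate there. By Proposition \ref{prop:ralpha}(iii), we have $w = w(Q) + \pi B_\beta \log|\zeta| + O(|\zeta|)$, and therefore
\[ \Phi = \Phi(Q) - \pi B_\beta \log^2|\zeta| + O\bigl(|\zeta| \log(1/|\zeta|)\bigr). \]
As $\Phi$ is smooth, the linear part of $B_\beta$ vanishes. That is, $\beta$ vanishes at $Q$. Every point is a simple zero of some function $h$, so $\beta = 0$, and $\chi$ is reduced.

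Now let $h$ be any nonconstant function. We have $w = 0$, so $\Phi = u_\alpha(\cdot, \dv h)$. This function is smooth, and Proposition \ref{prop:ralpha}(iii) gives $\alpha = 0$. By \eqref{eq:slice}, $\chi$ is trivial.
\end{proof}

\subsection{Functional equations of dilogarithms}

Let $X = E$ be an elliptic curve, and take $\nu$ to be translation invariant. Then $u_\alpha(P,Q) = R_\alpha(P - Q)$ for a continuous odd function $R_\alpha$ on $E$. Expanding $G$ in a Fourier series identifies the $R_\alpha$ with the real linear combinations of the real and imaginary parts of the Eisenstein--Kronecker series which represents Bloch's elliptic dilogarithm; see \cite{bloch00, goncharovlevin}. Bloch proved that these functions satisfy the equation below.

\begin{corollary}\label{cor:elliptic}
Let $R : E \to \RR$ be a Borel function such that
\[ \sum_{P, Q} \ord_P(f) \, \ord_Q(1-f) \, R(P - Q) = 0 \]
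for every nonconstant rational function $f$ on $E$. Then $R$ is the sum of a constant and a function $R_\alpha$.
\end{corollary}

\begin{proof}
The function $R(P - Q)$ defines a reduced real Borel symbol, which is equal to some $r_\alpha$ by Theorem \ref{thm:reduced}. Put $S = R - R_\alpha$. The pairing defined by $S(P - Q)$ vanishes on $\Prin \times \Prin$. By two applications of Lemma \ref{lem:extend}(ii), it vanishes on $\Div^0 \times \Div^0$. Thus $S - S(0)$ is a Borel homomorphism $E \to \RR$, and so it is zero.
\end{proof}

We return to an arbitrary $X$. Let $\mathcal{D}$ be the Bloch--Wigner function. Goncharov's Chow dilogarithm \cite{goncharov} is a homomorphism $\mathcal{P} : \bigwedge^3 F^\times \to \RR$. It is defined by an integral over $X$, so it is Borel. When suitably normalized, it satisfies
\begin{equation}\label{eq:chow}
 \mathcal{P}\bigl((1-f) \wedge f \wedge h\bigr) = \sum_P \ord_P(h)\, \mathcal{D}(f(P)).
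\end{equation}

\begin{corollary}\label{cor:chow}
The Chow dilogarithm is the only homomorphism $\bigwedge^3 F^\times \to \RR$ which is Borel on $(F^\times)^3$ and satisfies \eqref{eq:chow}.
\end{corollary}

\begin{proof}
The difference of two such homomorphisms is a Borel symbol of degree three, so it vanishes by Theorem \ref{thm:higher}.
\end{proof}

\appendix

\section{Two measure-theoretic lemmas}

\subsection{Families of submersions}

For a manifold $Y$, we give $L^0(Y, \TT)$ the topology of convergence in measure, with respect to any probability measure in the smooth measure class.

\begin{lemma}\label{lem:submersion}
Let $\Psi : B \times \Omega \to Y$ be a smooth map of manifolds such that each $\Psi(b, \cdot)$ is a submersion. If $b \mapsto \varphi_b$ is a continuous map $B \to L^0(Y, \TT)$, then $b \mapsto \varphi_b \circ \Psi(b, \cdot)$ is a continuous map $B \to L^0(\Omega, \TT)$.
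\end{lemma}

\begin{proof}
Fix $b_0 \in B$, and a smooth compactly supported measure on $\Omega$. For $b$ near $b_0$, the images of this measure under $\Psi(b, \cdot)$ have uniformly bounded densities, and they are supported in a fixed compact set. So, with an arbitrarily small error in $L^1$, we may first replace $\varphi_b$ by $\varphi_{b_0}$, and then replace $\varphi_{b_0}$ by a continuous function. In that case the assertion is clear.
\end{proof}

Convergence in measure may be checked on a countable open cover of a subset of full measure. So to prove continuity at $b_0$, it is enough to have such a description near $(b_0, \omega)$ for almost every $\omega$. This is how the lemma is used in Proposition \ref{prop:inmeasure}.

\subsection{Almost trivial characters of the principal divisors}\label{sect:linearity}

Let $n \ge 2g + 3$. We regard points of $X^n$ as divisors, and define $\sigma : X^n \to J$ by $\sigma(D) = [D - nO]$. On the set of tuples with distinct entries, $\sigma$ is a surjective submersion. So $\sigma_*\nu^n$ is equivalent to Haar measure.

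Let $\Omega_n$ be the manifold of pairs $(D,E) \in X^n \times X^n$ with $\sigma(D) = \sigma(E)$ and with all $2n$ points distinct. We give it the probability measure for which $D$ has law $\nu^n$, and $E$ is an independent copy of $D$ conditionally on $\sigma(D)$. This measure lies in the smooth measure class.

\begin{lemma}\label{lem:blr}
The group $\hJ$ is discrete in $\cY$. If $\varphi_i : X \to \TT$ are Borel functions such that $\varphi_i(D - E) \to 1$ in measure on both $\Omega_m$ and $\Omega_{2m}$, then $\varphi_i \to 1$ in $\cY/\hJ$.
\end{lemma}

\begin{proof}
A sequence $\varphi_i$ tends to $1$ in $\cY$ if and only if $|\int \varphi_i\, \nu| \to 1$. For $k \in \hJ$, the number $(\int k\, \nu)^m$ is a Fourier coefficient of the absolutely continuous measure $\sigma_*\nu^m$. For $k \ne 1$, these coefficients have absolute value less than $1$, and they tend to zero. This proves discreteness.

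The mean of $\varphi_i(D - E)$ over $\Omega_m$ is the squared $L^2$-norm of the conditional expectation of $\varphi_i(D)$ given $\sigma(D)$. It tends to $1$, so there are Borel functions $\psi_i : J \to \TT$ with $\varphi_i(D)/\psi_i(\sigma D) \to 1$ in measure on $X^m$. We obtain functions $\psi_i'$ for $X^{2m}$ in the same way. Writing $X^{2m} = X^m \times X^m$, we deduce that
\[ \psi_i'(a+b)\,\psi_i(a)^{-1}\,\psi_i(b)^{-1} \longrightarrow 1 \]
in measure on $J \times J$. Integrating against Haar measure gives
\[ \sum_{k \in \hJ} \widehat{\psi_i'}(k)\, \overline{\widehat{\psi_i}(k)}^{\,2} \longrightarrow 1. \]
By Parseval's identity and the Cauchy--Schwarz inequality, this sum is bounded in absolute value by $\max_k |\widehat{\psi_i}(k)|$. So there are $k_i \in \hJ$ and $c_i \in \TT$ with $\psi_i/(c_i k_i) \to 1$ in measure. Then $(\varphi_i/k_i)(D)/c_i \to 1$ in measure on $X^m$. Integrating once more, we obtain $|\int (\varphi_i/k_i)\, \nu|^m \to 1$, as required.
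\end{proof}

\begin{thebibliography}{99}

\bibitem{austinmoore} T.~Austin and C.~C. Moore, \emph{Continuity properties of measurable group cohomology}, Math. Ann. \textbf{356} (2013), 885--937.

\bibitem{basstate} H.~Bass and J.~Tate, \emph{The Milnor ring of a global field}, Algebraic $K$-theory II, Lecture Notes in Math., vol. 342, Springer, 1973.

\bibitem{beilinson} A.~A. Beilinson, \emph{Higher regulators and values of $L$-functions of curves}, Funct. Anal. Appl. \textbf{14} (1980), 116--118.

\bibitem{bchks} M.~Bellare, D.~Coppersmith, J.~H{\aa}stad, M.~Kiwi and M.~Sudan, \emph{Linearity testing in characteristic two}, IEEE Trans. Inform. Theory \textbf{42} (1996), 1781--1795.

\bibitem{bloch81} S.~Bloch, \emph{The dilogarithm and extensions of Lie algebras}, Algebraic $K$-theory, Evanston 1980, Lecture Notes in Math., vol. 854, Springer, 1981, pp.~1--23.

\bibitem{bloch00} S.~Bloch, \emph{Higher regulators, algebraic $K$-theory, and zeta functions of elliptic curves}, CRM Monograph Series, vol.~11, Amer. Math. Soc., 2000.

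\bibitem{cts} J.-L. Colliot-Th\'el\`ene and S.~Schreieder, \emph{Divisibility phenomena in motivic Bloch--Ogus theory}, preprint, 2026, arXiv:2605.22494.

\bibitem{deligne} P.~Deligne, \emph{Le symbole mod\'er\'e}, Publ. Math. IH\'ES \textbf{73} (1991), 147--181.

\bibitem{goncharov} A.~B. Goncharov, \emph{Polylogarithms, regulators, and Arakelov motivic complexes}, J. Amer. Math. Soc. \textbf{18} (2005), 1--60.

\bibitem{goncharovlevin} A.~B. Goncharov and A.~M. Levin, \emph{Zagier's conjecture on $L(E,2)$}, Invent. Math. \textbf{132} (1998), 393--432.

\bibitem{hormander} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{jarai} A.~J\'arai, \emph{Regularity properties of functional equations in several variables}, Springer, 2005.

\bibitem{kechris} A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Math., vol. 156, Springer, 1995.

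\bibitem{ms} A.~S. Merkurjev and A.~A. Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 1011--1046.

\bibitem{moore} C.~C. Moore, \emph{Group extensions of $p$-adic and adelic linear groups}, Publ. Math. IH\'ES \textbf{35} (1968), 5--70.

\bibitem{wigner} D.~Wigner, \emph{Algebraic cohomology of topological groups}, Trans. Amer. Math. Soc. \textbf{178} (1973), 83--93.

\end{thebibliography}

\end{document}
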